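\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\PD}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Necessary and sufficient dwell-time conditions in the Lyapunov ISS theory of nonlinear impulsive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the dwell-time theorem of Dashkovskiy and Mironchenko to an equivalence. A semilinear impulsive system on a Banach space has an ISS-Lyapunov function satisfying their dwell-time condition if and only if it is ISS under an average dwell-time constraint counted backward from the current time, and Lyapunov stable under one counted forward from the initial time. The Lyapunov function can then be chosen exponential. We also remove the margin from the dwell-time condition: the pointwise strict inequality implies uniform ISS at the critical average dwell time, and no weaker condition on the rates does. Both results hold for stabilizing as well as for destabilizing continuous dynamics. The converse based on ordinary ISS is false, since a planar polynomial system can be uniformly ISS over every average dwell-time class without having such a Lyapunov function. It is true for irreducible linear systems with stable flow and unstable jumps.
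\end{abstract}

\section{Introduction}

An impulsive system follows a differential equation except at a prescribed sequence of times, at which its state is reset. When only one of these two mechanisms is stabilizing, input-to-state stability (ISS) \cite{Son89} depends on how often the impulses occur. The standard approach is to find a function $V$ with $\dot V\le-\varphi(V)$ along the flow and $V^+\le\alpha(V)$ at jumps, whenever the state is large compared with the input. A dwell-time condition is then derived from the rates $\varphi$ and $\alpha$.

Linear rates were treated in \cite{HLT08}. For nonlinear rates, Dashkovskiy and Mironchenko \cite[Theorem 1]{DM13} used a condition from \cite{SaP95}. They showed that if $\varphi$ is positive definite and, for some $\delta>0$,
\begin{equation}\label{eq:DM}
\int_a^{\alpha(a)}\frac{ds}{\varphi(s)}\le\theta-\delta\qquad\text{for all }a>0,
\end{equation}
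then the system is ISS for each sequence of impulse times with gaps at least $\theta$. They gave a counterpart for destabilizing flows, and noted that it was unknown whether an exponential ISS-Lyapunov function always exists.

The conclusion of this theorem has been improved several times. Average dwell times were admitted in \cite{FeB19}, and uniformity over the impulse sequences was obtained in \cite{MaH20}. The strongest version we know is due to Mancilla-Aguilar, Haimovich and Feketa \cite{MHF20}. For time-invariant systems it gives, under \eqref{eq:DM}, uniform ISS over the sequences with average dwell time $\theta$ and any fixed chatter bound. This condition is only sufficient, and it retains the margin $\delta$.

The available converse theorems are of two kinds. The first produces Lyapunov functions which depend on time or on a timer \cite{BaA22,ABT24,BFP26}, so it does not recover \eqref{eq:DM}. The second, which is the closest to our work, is the theorem of Della Rossa and Tanwani \cite{DeT24} for finite-dimensional switched systems without inputs. It produces time-independent Lyapunov functions. Its hypothesis is a bound on the solutions for \emph{all} switching signals, with a prescribed exponential dependence on the elapsed time and on the number of switches.

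Our aim is to determine exactly what an ISS-Lyapunov function with a dwell-time condition says about a system. We start with the rates. Theorem~\ref{thm:critical} shows that it is enough for the integral in \eqref{eq:DM} to be less than $\theta$ at each $a$, and that this cannot be weakened. For the example studied in \cite{DM13} this gives the optimal dwell time, which \eqref{eq:DM} cannot reach.

Our main result is Theorem~\ref{thm:main}. An average dwell-time condition restricts the number of impulses on all time intervals. We separate two weaker conditions, which restrict only the intervals ending at the current time, or only those starting at the initial time. We prove that a Lyapunov function satisfying \eqref{eq:DM} exists if and only if, for some dwell time less than $\theta$, the ISS estimate holds under the first condition and the unforced system is Lyapunov stable under the second. No rate of growth or decay is assumed, and nothing is assumed about the remaining sequences. Thus the conclusion of \cite[Theorem 1]{DM13} is strengthened until it becomes equivalent to the hypothesis.

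One might hope that ISS over average dwell-time classes already implies the existence of a Lyapunov function. We disprove this, and show that neither of the two properties above can be omitted. For irreducible linear systems with stable flow and unstable jumps the simpler converse does hold, and periodic sequences suffice to test it.

Section~\ref{sec:prelim} fixes the setting. The critical dwell time is treated in Section~\ref{sec:critical}, and the equivalence is proved in Section~\ref{sec:main}. Section~\ref{sec:relation} contains the counterexamples and the linear case, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Let $X$ and $U$ be Banach spaces, and let $B_r$ be the closed ball of radius $r$ about $0$ in $X$. We use the standard comparison classes $\Kinf$ and $\KL$, and write $\PD$ for the continuous positive definite functions on $\R_+$. Consider
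\begin{equation}\label{eq:sys}
\begin{cases}
\dot x(t)=Ax(t)+f(x(t),u(t)), & t\notin T,\\
x(t)=g(x^-(t),u^-(t)), & t\in T,
\end{cases}
\qquad x(t_0)=x_0 .
\end{equation}
Here $A$ generates a $C_0$-semigroup, $f(0,0)=g(0,0)=0$, and $T=\{t_1<t_2<\dots\}\subset(t_0,\infty)$ has no finite accumulation point. Inputs are bounded, piecewise continuous and right-continuous, and $\|u\|$ is their supremum norm. As in \cite{DM13}, mild solutions are assumed to exist for all $t\ge t_0$ and to be unique. We denote by $\phi_c(t,x,u)$ the solution without impulses that starts from $x$ at time $0$.

Throughout we assume that for some $\kappa\in\Kinf$
\begin{equation}\label{eq:G}
\|g(x,\xi)\|\le\kappa(\|x\|+\|\xi\|).
\end{equation}
Some bound of this kind is indispensable for Lyapunov functions in implication form, see \cite[Remark 1]{BaA22}. For the converse theorem we need the following assumption, which implies \eqref{eq:G}.
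\begin{itemize}
\item[(L)] The maps $f$ and $g$ are Lipschitz continuous on bounded subsets of $X\times U$.
\end{itemize}

The sign $\sigma\in\{1,-1\}$ distinguishes the two regimes: $\sigma=1$ stands for a stabilizing flow, and $\sigma=-1$ for stabilizing jumps.

\begin{definition}
A continuous function $V:X\to\R_+$ is an \emph{ISS-Lyapunov function of type $\sigma$}, with rates $\varphi$ and $\alpha$, if $\sigma\varphi\in\PD$, $\alpha\in\PD$, and there are $\psi_1,\psi_2,\chi\in\Kinf$ such that
\begin{equation}\label{eq:sandwich}
\psi_1(\|x\|)\le V(x)\le\psi_2(\|x\|),\qquad x\in X,
\end{equation}
and such that, for all $x\ne0$, $\xi\in U$ and all inputs $u$ with $u(0)=\xi$,
\begin{equation}\label{eq:LF}
V(x)\ge\chi(\|\xi\|)\quad\Rightarrow\quad \dot V_u(x)\le-\varphi(V(x)),\quad V(g(x,\xi))\le\alpha(V(x)).
\end{equation}
Here $\dot V_u(x)=\limsup_{h\downarrow0}\frac1h\big(V(\phi_c(h,x,u))-V(x)\big)$. For $\sigma=-1$ we also require $\int_1^\infty ds/|\varphi(s)|=\infty$. The function $V$ is \emph{exponential} with rate coefficients $c,d$ if $\varphi(s)=cs$ and $\alpha(s)=e^{-d}s$.
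\end{definition}

The extra requirement for $\sigma=-1$ is not made in \cite{DM13}. Without it, large solutions of $\dot y=|\varphi(y)|$ escape to infinity before the first impulse. We put
\[
\Delta(a):=\int_a^{\alpha(a)}\frac{ds}{|\varphi(s)|},\qquad a>0 .
\]
The dwell-time conditions of \cite[Theorems 1 and 3]{DM13} then both read $\sup\Delta<\sigma\theta$.

\begin{remark}
In \cite{DM13} the implication \eqref{eq:LF} is imposed at $x=0$ too. Under (L) this can always be arranged. Replace $V$ by $\psi\circ V\le\|\cdot\|$, where $\psi\in\Kinf$ is continuously differentiable with $\psi'>0$ on $(0,\infty)$. This does not change the range of $\Delta$.
\end{remark}

Let $N(t,s)$ be the number of impulses in $(s,t]$. For $\theta>0$ the \emph{excess} of $T$ on this interval is
\[
E_\theta(t,s):=\sigma\big(\theta N(t,s)-(t-s)\big).
\]
For $\mu>0$ let $\cS[\theta,\mu]$ be the class of sequences with $E_\theta(t,s)\le\mu$ for all $t\ge s\ge t_0$. This is the average dwell-time class if $\sigma=1$, and the reverse average dwell-time class if $\sigma=-1$. The class $\cS[\theta,\theta]$ contains all sequences with gaps at least $\theta$ in the first case. In the second it contains all sequences with gaps at most $\theta$, the gap $t_1-t_0$ included.

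We use the ISS estimate in the strong form \cite{MaH20}
\begin{equation}\label{eq:ISS}
\|x(t)\|\le\beta\big(\|x_0\|,\,t-t_0+N(t,t_0)\big)+\gamma(\|u\|),\qquad\beta\in\KL,\ \gamma\in\Kinf .
\end{equation}
For $\sigma=1$ the constraints below bound $N(t,t_0)$ by an affine function of $t-t_0$. In that case \eqref{eq:ISS} is equivalent to the usual estimate with $\beta(\|x_0\|,t-t_0)$.

\begin{definition}
Let $\theta,\mu>0$. System \eqref{eq:sys} is
\begin{itemize}
\item \emph{uniformly ISS over $\cS[\theta,\mu]$} if there are $\beta,\gamma$ such that \eqref{eq:ISS} holds for all $T\in\cS[\theta,\mu]$ and all $x_0,u,t$;
\item \emph{backward ISS at $(\theta,\mu)$} if there are $\beta,\gamma$ such that \eqref{eq:ISS} holds for all $x_0,u$ and all $T,t$ with
\begin{equation}\label{eq:back}
E_\theta(t,s)\le\mu\qquad\text{for all }s\in[t_0,t];
\end{equation}
\item \emph{forward stable at $(\theta,\mu)$} if for every $a>0$ there is $b>0$ such that $\|x(t)\|\le a$ for $u=0$, all $x_0\in B_b$ and all $T,t$ with
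\begin{equation}\label{eq:forw}
E_\theta(s,t_0)\le\mu\qquad\text{for all }s\in[t_0,t].
\end{equation}
\end{itemize}
\end{definition}

Backward ISS clearly implies uniform ISS over $\cS[\theta,\mu]$. For $\sigma=1$, both \eqref{eq:back} and \eqref{eq:forw} allow arbitrarily large bursts of impulses. In \eqref{eq:back} a burst is compensated by a pause after it, and in \eqref{eq:forw} by a pause before it.

It is convenient to work with pieces of solutions without fixing $T$. A \emph{path} $p$ is a finite concatenation of flow arcs, that is, solutions without impulses on compact intervals, and of jumps $x\mapsto g(x,\xi)$. Jumps may follow one another immediately. The states before and after a jump count as different points of $p$. Thus the points of $p$ are linearly ordered, and a closed set met by $p$ has a first and a last visit. A subpath is \emph{initial} if it starts where $p$ starts, and \emph{terminal} if it ends where $p$ ends.

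We write $p^0,p^1$ for the first and last state of $p$, $t(p)$ for its duration, and $n(p)$ for its number of jumps. Its \emph{length} and \emph{excess} are
\[
\ell(p):=t(p)+n(p),\qquad E_\theta(p):=\sigma\big(\theta n(p)-t(p)\big).
\]
Both are additive under concatenation. A solution on $[t_0,t]$ is a path, and \eqref{eq:back} says that all its terminal subpaths have excess at most $\mu$. Condition \eqref{eq:forw} says the same of its initial subpaths.

For $\vartheta,\theta>0$ we write $\vartheta\prec\theta$ if $\sigma\vartheta<\sigma\theta$. In this case there are $q,\delta>0$ such that
\begin{equation}\label{eq:margin}
E_\theta(p)\ge qE_\vartheta(p)+\delta\,\ell(p)\qquad\text{for all paths }p.
\end{equation}
Indeed, for $q$ strictly between $1$ and $\theta/\vartheta$, both coefficients in $E_\theta-qE_\vartheta=\sigma(\theta-q\vartheta)n+\sigma(q-1)t$ are positive.

\section{Lyapunov ISS theorem at the critical dwell time}\label{sec:critical}

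We first rescale $V$. The change of variable $\int ds/|\varphi(s)|$ is classical in this context \cite{SaP95,DM13,LTL22}. We correct it so that it maps $(0,\infty)$ onto $\R$ without any loss in the dwell time.

\begin{lemma}\label{lem:rescale}
Let $V$ be an ISS-Lyapunov function of type $\sigma$ with $\Delta(a)<\sigma\theta$ for all $a>0$. Then there is a $C^1$ bijection $F:(0,\infty)\to\R$ such that
\[
F'>0,\qquad F'\varphi\ge\sigma,\qquad \tilde\Delta:=F\circ\alpha-F<\sigma\theta .
\]
If $\sup\Delta<\sigma\theta$, then $F$ can be chosen with $\sup\tilde\Delta<\sigma\theta$.
\end{lemma}

\begin{proof}
Let $F_0(a)=\int_1^a ds/|\varphi(s)|$. If $\sigma=-1$, take $F=F_0$. It is unbounded above by definition, and unbounded below because the iterates of $\alpha$ satisfy $F_0(\alpha^j(1))\le-j\theta$.

Let $\sigma=1$. Choose $\bar\alpha\in\Kinf$ with $\bar\alpha(s)\ge\max\{\alpha(s),2s\}$, and put $a_j=\bar\alpha^j(1)$ for $j\in\mathbb Z$. Let $\omega_j\ge0$ be continuous, supported in $(a_j,a_{j+1})$, with integral $1$. Let $\omega$ be the sum of those $\omega_j$ for which either $j\ge0$ and $F_0(\infty)<\infty$, or $j<0$ and $F_0(0+)>-\infty$. For $\eps>0$, the function $F(a)=F_0(a)+\eps\int_1^a\omega$ is a $C^1$ bijection onto $\R$ with $F'\varphi\ge1$.

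Since $[a,\bar\alpha(a)]$ meets at most two of the intervals $(a_j,a_{j+1})$, we have $\tilde\Delta\le\Delta+2\eps$. This proves the last assertion. Moreover, $\tilde\Delta(a)>\Delta(a)$ is possible only if $a\ge a_{-1}$ and $F_0(\infty)<\infty$, or if $a\le1$ and $F_0(0+)>-\infty$. In these cases $\limsup\Delta(a)\le0$ as $a\to\infty$ or as $a\to0$, respectively. By continuity, $\Delta$ stays away from $\theta$ on the set of such $a$. Hence $\tilde\Delta<\theta$ for small $\eps$.
\end{proof}

Set $F(0)=-\infty$ and $W=F\circ V$. Wherever \eqref{eq:LF} applies, we have
\begin{equation}\label{eq:W}
\dot W_u(x)\le-\sigma,\qquad W(g(x,\xi))\le W(x)+\tilde\Delta(V(x)).
\end{equation}
In particular, $e^W$ is an exponential ISS-Lyapunov function.

\begin{lemma}\label{lem:path}
Suppose that $\tilde\Delta\le\sigma\vartheta$. There is $\chi_1\in\Kinf$ with the following property. Let $p$ be a path with inputs bounded by $v$, and let $b\ge F(\chi_1(v))$ be real. Then either $W>b$ and \eqref{eq:W} hold all along $p$, or $W(p^1)\le b+E_\vartheta(p')$ for some terminal subpath $p'$. Consequently,
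\begin{equation}\label{eq:path}
W(p^1)\le\max\Big\{W(p^0)+E_\vartheta(p),\ F(\chi_1(v))+\max_{p'\text{ terminal}}E_\vartheta(p')\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi_1=\max\{\chi,\ \psi_2\circ\kappa\circ(\psi_1^{-1}\circ\chi+\mathrm{id})\}$. By \eqref{eq:G}, a jump from a state with $V(x)\le\chi(v)$ ends in the set $\{V\le\chi_1(v)\}$.

If $W>b$ along $p$, then \eqref{eq:W} applies throughout and gives $W(p^1)\le W(p^0)+E_\vartheta(p)$. Otherwise let $p'$ start at the last point where $W\le b$. If $p'$ begins with a flow arc, then $W=b$ at its start. If it begins with a jump, this jump ends in $\{W>b\}$, so it starts from $V(x)>\chi(v)$. In both cases \eqref{eq:W} applies along $p'$, and $W(p^1)\le b+E_\vartheta(p')$. This also holds if $p'$ is a single point. Letting $b\downarrow F(\chi_1(v))$ gives \eqref{eq:path}.
\end{proof}

\begin{theorem}\label{thm:critical}
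Let $V$ be an ISS-Lyapunov function of type $\sigma$ for \eqref{eq:sys}, and suppose that
\begin{equation}\label{eq:pointwise}
\Delta(a)<\sigma\theta\qquad\text{for all }a>0 .
\end{equation}
Then \eqref{eq:sys} is uniformly ISS over $\cS[\theta,\mu]$ for every $\mu>0$.

Conversely, if rates $\varphi,\alpha$ violate \eqref{eq:pointwise}, then some scalar system has an ISS-Lyapunov function with these rates and is not ISS for a sequence in $\cS[\theta,\theta]$ with constant gaps.
\end{theorem}

\begin{proof}
Let $p$ be a solution on $[t_0,t]$ with $T\in\cS[\theta,\mu]$, and put $b_0=F(\chi_1(\|u\|))$. Every subpath of $p$ has excess $E_\theta\le\mu$. Hence \eqref{eq:path} gives
\begin{equation}\label{eq:GS}
W(x(t))\le\max\{W(x_0),b_0\}+\mu .
\end{equation}

Let $R>0$ and $W(x_0)\le R$, and apply Lemma~\ref{lem:path} with $b=\max\{b_0,-R\}$. In the first alternative, $-R<W\le R+\mu$ along $p$. By compactness, $\tilde\Delta\le\sigma\theta-\eta$ on the corresponding range of $V$, with $\eta=\eta(R)>0$. Thus
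\[
-R<R+E_\theta(p)-\eta\,n(p),\qquad E_\theta(p)\le\mu .
\]
These inequalities bound $n(p)$ and $|E_\theta(p)|$, and therefore $\ell(p)$, by a constant $L(R)$. For $\ell(p)>L(R)$ the second alternative holds, so
\begin{equation}\label{eq:AG}
W(x(t))\le\max\{b_0,-R\}+\mu .
\end{equation}

Define $\gamma(v)=\psi_1^{-1}\circ F^{-1}(F(\chi_1(v))+\mu)$. Let $\beta_0(r,s)$ be the supremum of $(\|x(t)\|-\gamma(\|u\|))^+$ over all solutions as above with $x_0\in B_r$ and $\ell(p)\ge s$. The function $\beta_0$ is nondecreasing in $r$ and nonincreasing in $s\in\R$. By \eqref{eq:GS} it is bounded by a $\Kinf$-function of $r$, and by \eqref{eq:AG} it tends to $0$ as $s\to\infty$. Hence it has the $\KL$-majorant
\[
\beta(r,s)=re^{-s}+\frac1r\int_r^{2r}\!\!\int_{s-1}^{s}\beta_0(r',s')\,ds'\,dr',
\]
and \eqref{eq:ISS} follows.

For the converse, let $\Delta(a)\ge\sigma\theta$. If $\sigma=1$, put $a'=\alpha(a)$ and $\zeta\equiv1$. If $\sigma=-1$, choose $a'\in(0,a)$ with $a'\le\alpha(a)$ and $\int_{a'}^a ds/|\varphi(s)|\le\theta$. In this case let $\zeta:\R_+\to[0,1]$ be Lipschitz, equal to $1$ on $[a',a]$, and compactly supported in $(0,\infty)$. The system
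\[
\dot x=-\zeta(|x|)\varphi(|x|)\operatorname{sgn}x,\qquad x(t)=\frac{a'}{\alpha(a)}\,\alpha(|x^-(t)|)
\]
has the ISS-Lyapunov function $|x|$ with rates $\varphi,\alpha$. Its flow takes $a'$ to $a$ in a time $\theta'$ with $\sigma\theta'\ge\sigma\theta$, and its jump takes $a$ back to $a'$. For $t_j=t_0+j\theta'$ it therefore has a nonzero periodic solution.
\end{proof}

\begin{example}
The system $\dot x=-x^3+u$ with jump map $g(x,u)=x+x^3+u$ is shown in \cite[Example 1]{DM13} to be ISS for dwell times $\theta>1$. We show that it is uniformly ISS over every class $\cS[1,\mu]$.

Let $k(s)=s^2/(4+4s^2)$, and let $\chi$ be the inverse of $s\mapsto k(s)s^3$. Then $V(x)=|x|$ has the rates $\varphi(s)=(1-k(s))s^3$ and $\alpha(s)=s+(1+k(s))s^3$. Since $s^2/\varphi(s)$ is decreasing,
\[
\Delta(a)\le\frac{a^2}{\varphi(a)}\Big(\frac1a-\frac1{\alpha(a)}\Big)\le\frac{1+k(a)}{(1-k(a))(1+a^2)}\le\frac{1+a^2/2}{1+a^2}<1,
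\]
and Theorem~\ref{thm:critical} applies.

The value $1$ is optimal. For $u=0$, the quantity $z=1/(2x^2)$ grows at unit speed along the flow. At a jump it drops by $(2+x^2)/(2(1+x^2)^2)$, which tends to $1$ as $x\to0$. So for constant gaps less than $1$, no nonzero solution converges to $0$. In particular, no Lyapunov function satisfies \eqref{eq:DM} with $\theta=1$.
\end{example}

\section{Characterization of systems with an ISS-Lyapunov function}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume {\rm(L)}, and let $\sigma\in\{1,-1\}$ and $\theta>0$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] System \eqref{eq:sys} has an ISS-Lyapunov function of type $\sigma$ with $\sup\Delta<\sigma\theta$.
\item[(ii)] It has an exponential ISS-Lyapunov function with $c=\sigma$ and $-d<\sigma\theta$, which is Lipschitz continuous on every set $\{\eps\le\|x\|\le r\}$, $\eps>0$.
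\item[(iii)] For some $\vartheta\prec\theta$, it is backward ISS and forward stable at $(\vartheta,\mu)$ for every $\mu>0$.
\item[(iv)] For some $\vartheta\prec\theta$ and some $\mu>0$, it is backward ISS and forward stable at $(\vartheta,\mu)$.
\end{enumerate}
The implication {\rm(i)}$\Rightarrow${\rm(iii)} does not require {\rm(L)}.
\end{theorem}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(i)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)}]
In (ii) we have $\Delta\equiv-d$, so (i) holds. The last implication is trivial.

Assume (i). By Lemma~\ref{lem:rescale} there are $\vartheta_0\prec\vartheta\prec\theta$ with $\tilde\Delta\le\sigma\vartheta_0$. By \eqref{eq:margin}, a path with $E_\vartheta(p)\le\mu$ has $E_{\vartheta_0}(p)\le(\mu-\delta\ell(p))/q$. Under the backward condition at $(\vartheta,\mu)$, inequality \eqref{eq:path} therefore gives
\[
e^{W(x(t))}\le e^{\mu/q}\max\Big\{e^{-\delta(t-t_0+N(t,t_0))/q}\,e^{W(x_0)},\ e^{F(\chi_1(\|u\|))}\Big\}.
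\]
This implies \eqref{eq:ISS}. For $u=0$ the second entry in \eqref{eq:path} is $-\infty$, so the same bound holds as soon as $E_\vartheta(t,t_0)\le\mu$. This gives forward stability.
\end{proof}

The rest of the section proves (iv)$\Rightarrow$(ii). Fix $\vartheta,\mu$ as in (iv), let $\beta,\gamma$ be the functions from backward ISS, and choose
\[
\vartheta\prec\theta_1\prec\theta_2\prec\theta_3\prec\theta_4\prec\theta .
\]
The main difficulty is that a general path satisfies neither one-sided condition. We shall nevertheless bound its excess from below in terms of its end points.

\subsection{Lower bounds for the excess}

Call a path \emph{backward} if all its terminal subpaths have $E_\vartheta\le0$, and \emph{forward} if all its initial subpaths have $E_\vartheta\le0$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] A backward path from $B_r$ with inputs bounded by $v$ satisfies $\|p^1\|\le\beta(r,\ell(p))+\gamma(v)$.
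\item[(b)] For every $a>0$ there is $b\in(0,a)$ such that each forward path from $B_b$ with zero input satisfies $\|p^1\|<a$.
\item[(c)] For every $L$ there is $\kappa_L\in\Kinf$ such that each path of length at most $L$ from $B_r$, with inputs bounded by $v$, stays in $B_{\kappa_L(r+v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before each jump, insert a flow arc of duration $h$ whose constant input is the input value of that jump. Keeping all other inputs and the initial state, we obtain a solution of \eqref{eq:sys} for some $T$. If $n(p)h\le\mu$, this solution satisfies \eqref{eq:back} at $(\vartheta,\mu)$ in case (a), and \eqref{eq:forw} in case (b). By (L), its final state tends to $p^1$ as $h\to0$. This proves (a) and (b).

A flow arc of duration at most $\mu$ satisfies \eqref{eq:back} for either sign $\sigma$. If it starts in $B_r$, it thus stays in the ball of radius $\beta(r,0)+\gamma(v)$. A path of length at most $L$ consists of a bounded number of such arcs and of jumps. Together with \eqref{eq:G}, this gives (c).
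\end{proof}

For a Borel set $\Omega\subset X$, let $\ell(p;\Omega)$ be the time that $p$ flows in $\Omega$, plus the number of its jumps which start or end in $\Omega$. Put $\Lambda=\max\{1,\vartheta\}$. The next lemma uses running extrema, as in the lemma of Pliss \cite{Pli72}.

\begin{lemma}\label{lem:records}
\begin{enumerate}
\item[(a)] Let $p$ start in $B_r$ and have inputs bounded by $v$. If $\beta(r,\tau)+\gamma(v)\le b$, then
\[
E_\vartheta(p)\ge-\Lambda\big(\tau+\ell(p;B_b)\big).
\]
\item[(b)] Let $a,b$ be as in Lemma~\ref{lem:basic}(b). If $p$ has zero input and $\|p^1\|\ge a$, then
\[
E_\vartheta(p)\ge-\Lambda\,\ell(p;X\setminus B_b).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a point $s$ of $p$, let $w(s)$ be the excess $E_\vartheta$ of the initial subpath ending at $s$.

(a) Let $m(s)$ be the minimum of $w$ over the points up to $s$. The function $m$ is nonincreasing, and its total decrease is at least $-E_\vartheta(p)$. Call $s$ a record if $w(s)=m(s)$. This means exactly that the initial subpath ending at $s$ is backward.

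If $\sigma=1$, then $m$ decreases only along flow arcs, with unit speed, at records. If $\sigma=-1$, it decreases only at jumps which end at records, by at most $\vartheta$ at each. By Lemma~\ref{lem:basic}(a), every record reached after length at least $\tau$ lies in $B_b$. The earlier records account for a decrease of at most $\Lambda\tau$, and the later ones for at most $\Lambda\ell(p;B_b)$.

(b) Let $M(s)$ be the maximum of $w$ over the points from $s$ on. Again $M$ is nonincreasing, with total decrease at least $-E_\vartheta(p)$. If $w(s)=M(s)$, then the terminal subpath starting at $s$ is forward, so the state at $s$ is outside $B_b$. For $\sigma=1$, the function $M$ decreases only along flow arcs, with unit speed, at such points. For $\sigma=-1$, it decreases only at jumps which start at such points, by at most $\vartheta$ at each.
\end{proof}

Let $\rho:\R_+\to\R_+$. A \emph{$\rho$-path} is a path whose input value has norm at most $\rho(\|x\|)$ along the flow arcs and at the start of each jump, where $x$ is the current state. We call $\rho$ \emph{$\theta'$-admissible} if for all $r,\eps>0$ there is a finite $K\ge0$ such that
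\begin{equation}\label{eq:adm}
E_{\theta'}(p)\ge-K\qquad\text{for all $\rho$-paths with }\|p^0\|\le r,\ \|p^1\|\ge\eps .
\end{equation}
The least such $K$ is denoted by $K(r,\eps)$. It is nondecreasing in $r$ and nonincreasing in $\eps$.

The following lemma is the key step. We apply backward ISS outside a small ball and forward stability inside it. The radius is chosen, depending on the path, so that the path spends little of its length nearby.

\begin{lemma}\label{lem:zero}
The function $\rho\equiv0$ is $\theta_1$-admissible.
\end{lemma}

\begin{proof}
Take $q,\delta$ from \eqref{eq:margin} for $\vartheta\prec\theta_1$, and an integer $m\ge3q\Lambda/\delta$. Fix $r$ and $\eps$. We may assume that $r\ge\max\{\eps,\kappa(\eps)\}$. Put $a_1=\eps$, and for $i=1,\dots,m$ choose successively
\begin{itemize}
\item $b_i<a_i$ according to Lemma~\ref{lem:basic}(b) with $a=a_i$;
\item $\tau_i\ge0$ with $\beta(r,\tau_i)\le b_i$, and $L_i:=m(\tau_i+2)$;
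\item $a_{i+1}\in(0,b_i)$ with $\kappa_{L_i}(a_{i+1})<a_i$.
\end{itemize}
Let $p$ be a path with zero input, $\|p^0\|\le r$ and $\|p^1\|\ge\eps$. The shells $\Omega_i=\{a_{i+1}<\|x\|<a_i\}$ are disjoint, and each jump is counted for at most two of them. So we can fix $i\le m$ with $\ell(p;\Omega_i)\le2\ell(p)/m$.

Cut $p$ into alternating upper and lower pieces, beginning with an upper one. An upper piece runs until the first point with $\|x\|\le a_{i+1}$, or until the end of $p$. A lower piece runs until the first point with $\|x\|\ge a_i$, which exists because $\|p^1\|\ge a_i$. Upper pieces may be single points. By Lemma~\ref{lem:basic}(c), every lower piece is longer than $L_i$. Hence the number $j$ of lower pieces satisfies $j(\tau_i+2)\le\ell(p)/m$, and there are $j+1$ upper pieces.

An upper piece $p'$ starts at $p^0$, at a state of norm $a_i$, or after a jump from $B_{a_i}$. In each case it starts in $B_r$. All its points except the last have norm greater than $a_{i+1}$. Thus $\ell(p';B_{b_i})\le\ell(p';\Omega_i)+1$, and Lemma~\ref{lem:records}(a) gives
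\[
E_\vartheta(p')\ge-\Lambda\big(\tau_i+1+\ell(p';\Omega_i)\big).
\]
In a lower piece $p''$, all points except the last have norm less than $a_i$. So Lemma~\ref{lem:records}(b) gives
\[
E_\vartheta(p'')\ge-\Lambda\big(1+\ell(p'';\Omega_i)\big).
\]
Summing over the pieces, we obtain
\[
E_\vartheta(p)\ge-\Lambda\big(\ell(p;\Omega_i)+j(\tau_i+2)+\tau_i+1\big)\ge-\frac{3\Lambda}{m}\ell(p)-\Lambda(\tau_i+1).
\]
By \eqref{eq:margin} and the choice of $m$, it follows that $E_{\theta_1}(p)\ge-q\Lambda(1+\max_{i\le m}\tau_i)$. This bound does not depend on $p$.
\end{proof}

\subsection{Construction of an exponential ISS-Lyapunov function}

We now turn admissibility into a Lyapunov function by a supremum construction in the manner of Yoshizawa \cite{Yos66}. Bounding the input by a function of the state is the device of \cite{SoW95}; see \cite{MiW18} for Banach spaces.

\begin{lemma}\label{lem:construct}
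Let $\rho$ be nondecreasing and Lipschitz, with $\gamma(\rho(s))\le s/2$ for all $s\geq0$. Suppose that $\rho$ is $\theta'$-admissible and that $\theta'\prec\theta''$. Then there is a continuous function $V$ satisfying \eqref{eq:sandwich} such that
\begin{equation}\label{eq:DP}
V(p^1)\le e^{E_{\theta''}(p)}\,V(p^0)\qquad\text{for all $\rho$-paths }p,
\end{equation}
and such that $\max\{V,\lambda\}$ is Lipschitz on bounded sets for every $\lambda>0$.
\end{lemma}

\begin{proof}
We need two facts about the $\rho$-paths of length at most $L$ which start in $B_r$.

First, they all stay in one ball. Indeed, on a flow arc of duration at most $\mu$ starting at $x$, the maximal norm $s$ satisfies $s\le\beta(\|x\|,0)+\gamma(\rho(s))$, whence $s\le2\beta(\|x\|,0)$. Jumps are controlled by \eqref{eq:G}.

Second, there is $C=C(r,L)$ with the following property. If $p$ is such a path and $\|y-p^0\|\le1/C$, then some $\rho$-path $\tilde p$ from $y$ has the same duration and jump times as $p$ and satisfies
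\begin{equation}\label{eq:shadow}
\|\tilde p^1-p^1\|\le C\|y-p^0\| .
\end{equation}
To see this, let $\Pi_a$ be the radial retraction of $U$ onto the ball of radius $a$, so that $\|\Pi_a\xi-\Pi_{a'}\xi\|\le|a-a'|$. Let $x,u$ be the state and input of $p$. Define $\tilde p$ by the feedback $\tilde u=\Pi_{\rho(\|\tilde x\|)}u$. Since $u=\Pi_{\rho(\|x\|)}u$, we have $\|\tilde u-u\|\le|\rho(\|\tilde x\|)-\rho(\|x\|)|$. By (L) and Gronwall's inequality, $\tilde p$ exists, stays within distance $1$ of $p$, and satisfies \eqref{eq:shadow}. Gronwall's inequality also shows that a $\rho$-path starting at $0$ remains there, since $\rho(0)=0$.

For $\eps>0$ put $h_\eps(x)=\min\{1,(\|x\|-\eps)^+\}$ and
\[
V_\eps(x):=\sup\big\{e^{-E_{\theta''}(p)}h_\eps(p^1):\ p\text{ is a $\rho$-path with }p^0=x\big\}.
\]
Then $V_\eps\ge h_\eps$ and $V_\eps(0)=0$. Concatenation of paths shows that $V_\eps$ satisfies \eqref{eq:DP}. By \eqref{eq:margin} and \eqref{eq:adm}, for $x\in B_r$ each term in the supremum satisfies
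\begin{equation}\label{eq:weight}
e^{-E_{\theta''}(p)}h_\eps(p^1)\le e^{qK(r,\eps)-\delta\ell(p)} .
\end{equation}
Hence $V_\eps$ is bounded on $B_r$, and only paths of bounded length contribute to $\max\{V_\eps,\lambda\}$ on $B_r$. The weights $e^{-E_{\theta''}(p)}$ of these paths are bounded. By \eqref{eq:shadow}, $\max\{V_\eps,\lambda\}$ is therefore Lipschitz on $B_r$.

For $k=1,2,\dots$ choose $\lambda_k>0$ and $r_k\ge k$ such that
\[
\lambda_kV_{1/k}\le1/k\quad\text{and}\quad kV_{r_k}\le1/k\qquad\text{on }B_k .
\]
The second choice is possible by the first fact above: paths from $B_k$ which reach a large norm are long, and \eqref{eq:weight} applies with $K(k,r_k)\le K(k,1)$. Set
\[
V:=\sup_k\max\{\lambda_kV_{1/k},\,kV_{r_k}\}.
\]
This function satisfies \eqref{eq:DP} and vanishes at $0$. On any ball, only finitely many $k$ contribute to $\max\{V,\lambda\}$, which is therefore Lipschitz there. So $V$ is continuous and bounded on bounded sets, and $\psi_2$ exists. Finally, $V\ge\sup_k\max\{\lambda_kh_{1/k},kh_{r_k}\}$. The right-hand side is a nondecreasing unbounded function of $\|x\|$ which is positive for $x\ne0$, so $\psi_1$ exists.
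\end{proof}

It remains to find an admissible function of class $\Kinf$. We admit small inputs first.

\begin{lemma}\label{lem:small}
There is a $\theta_3$-admissible function $\rho_0$ with $\rho_0(s)\le\min\{1,s\}$ which is bounded away from zero on compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:zero} and~\ref{lem:construct}, there is a function $V$ as in Lemma~\ref{lem:construct} for $\rho\equiv0$ and $\theta''=\theta_2$. Take $q,\delta$ from \eqref{eq:margin} for $\theta_2\prec\theta_3$, and put $\eta=\delta/q$.

Let $j\in\mathbb Z$, $2^j\le\|x\|<2^{j+1}$, and let $u$ be an input with $u(0)=\xi$, $\|\xi\|\le1$. Below, $C_j$ denotes constants which depend only on $j$. By (L),
\[
\limsup_{h\downarrow0}\tfrac1h\|\phi_c(h,x,u)-\phi_c(h,x,0)\|\le C_j\|\xi\|,\qquad\|g(x,\xi)-g(x,0)\|\le C_j\|\xi\| .
\]
The function $V$ is Lipschitz on annuli. Moreover, $\max\{V,\lambda\}$ is Lipschitz on bounded sets for $\lambda=e^{\sigma\theta_2}\psi_1(2^j)$, and $\lambda\le e^{\sigma\theta_2}V(x)$. Together with \eqref{eq:DP}, this gives
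\[
\dot V_u(x)\le-\sigma V(x)+C_j\|\xi\|,\qquad V(g(x,\xi))\le e^{\sigma\theta_2}V(x)+C_j\|\xi\| .
\]
Put $\rho_0(0)=0$. On $[2^j,2^{j+1})$ let $\rho_0$ be a positive constant, at most $\min\{1,2^j\}$, and so small that $\|\xi\|\le\rho_0(\|x\|)$ implies
\[
\dot V_u(x)\le(\eta-\sigma)V(x),\qquad V(g(x,\xi))\le e^{\sigma\theta_2+\eta}V(x).
\]
Since $\rho_0(s)\le s$, a $\rho_0$-path which visits $0$ remains there. A $\rho_0$-path with $\|p^0\|\le r$ and $\|p^1\|\ge\eps$ thus avoids $0$, and
\[
\psi_1(\eps)\le e^{E_{\theta_2}(p)+\eta\ell(p)}\psi_2(r).
\]
Hence $E_{\theta_3}(p)\ge q\big(E_{\theta_2}(p)+\eta\ell(p)\big)\ge q\ln(\psi_1(\eps)/\psi_2(r))$.
\end{proof}

Next we admit inputs of size $k=1,2,\dots$ successively, each time only very far from the origin. A visit to such a distance is so long that its excess compensates for the part of the path which follows it.

\begin{lemma}\label{lem:large}
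There is a Lipschitz $\theta_3$-admissible function $\rho\in\Kinf$ with $\gamma(\rho(s))\le s/2$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Put $R_0=0$. We construct radii $R_k\ge\max\{k,R_{k-1}\}$ such that the functions
\[
\rho_k:=\rho_{k-1}\ \text{ on }[0,R_k],\qquad\rho_k:=k\ \text{ on }(R_k,\infty)
\]
are $\theta_3$-admissible, and such that their constants $K_k$ in \eqref{eq:adm} satisfy
\begin{equation}\label{eq:mono}
K_k(r,\eps)\le K_{k-1}(r,\eps)\qquad\text{for }r\le k,\ 1/k\le\eps\le1 .
\end{equation}
Note that $\rho_k(s)\le\min\{k,s\}$ for $k\ge1$.

Suppose that $\rho_{k-1}$ is $\theta_3$-admissible, and put $a=\max\{\gamma(k)+k,\kappa(2k)\}$. Consider a path $p'$ from $B_r$ with inputs bounded by $k$, all of whose points, except possibly the first and the last, lie outside $B_a$. Then $\ell(p';B_a)\le2$. Choose $\tau(r)$ with $\beta(r,\tau(r))\le1$. Lemma~\ref{lem:records}(a) with $b=a$, and \eqref{eq:margin} for $\vartheta\prec\theta_3$, give
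\begin{equation}\label{eq:high}
E_{\theta_3}(p')\ge\delta\ell(p')-H(r),\qquad H(r):=q\Lambda(\tau(r)+2).
\end{equation}
Choose $L\ge1$ with $\delta L\ge H(a)+K_{k-1}(a,1/k)$, and set $R_k=\max\{\kappa_L(a+k),\,a+1,\,R_{k-1}\}$.

Let $p$ be a $\rho_k$-path with $\|p^0\|\le r$ and $\|p^1\|\ge\eps$, where $\eps\le1$. Each point of $p$ outside $B_{R_k}$ lies in a \emph{high piece}. This piece extends from the last preceding point in $B_a$, or from the start of $p$ if there is none, to the first subsequent point in $B_a$, or to the end of $p$ if there is none. Distinct high pieces share at most an end point.

Every high piece, except possibly the first, starts in $B_a$. A high piece $p'$ which starts in $B_a$ is longer than $L$, by Lemma~\ref{lem:basic}(c). So there are finitely many high pieces, and \eqref{eq:high} gives
\begin{equation}\label{eq:credit}
E_{\theta_3}(p')\ge K_{k-1}(a,1/k)\qquad\text{if $p'$ starts in }B_a .
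\end{equation}

The remaining \emph{low pieces}, which may be single points, stay in $B_{R_k}$ and hence are $\rho_{k-1}$-paths. A low piece which follows a high piece starts in $B_a$. A low piece which precedes a high piece ends at a state $x$ with $\|x\|\ge k$. Indeed, the path leaves $B_a$ there either by flowing, so that $\|x\|=a$, or by a jump, so that $\kappa(2\|x\|)>a\ge\kappa(2k)$.

Pair each high piece with the low piece that follows it, if there is one. By \eqref{eq:credit}, a pair has nonnegative excess $E_{\theta_3}$ if it starts in $B_a$ and ends at a state of norm at least $1/k$. Only an initial low piece can remain unpaired, and its excess is at least $-K_{k-1}(r,\eps)$. If $r\le k$ and $\eps\ge1/k$, then all pairs have nonnegative excess, and \eqref{eq:mono} follows. For general $r$ and $\eps\le1$, only the first and the last pair can have negative excess. By \eqref{eq:high}, each of them has excess at least $-H(r+a)-K_{k-1}(a,\eps)$. Thus $K_k(r,\eps)<\infty$, which completes the induction.

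By \eqref{eq:mono}, $\sup_kK_k(r,\eps)<\infty$ for all $r,\eps>0$. Let $\rho_\infty=\lim_k\rho_k$. Since paths are bounded and $R_k\to\infty$, every $\rho_\infty$-path is a $\rho_k$-path for large $k$. Hence $\rho_\infty$ is $\theta_3$-admissible, and so is every smaller function. The function $\min\{\rho_\infty(s),\gamma^{-1}(s/2)\}$ is bounded away from zero on compact subsets of $(0,\infty)$ and tends to infinity with $s$. It therefore has a Lipschitz minorant $\rho\in\Kinf$.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}$\Rightarrow${\rm(ii)} in Theorem~\ref{thm:main}]
Take $\rho$ from Lemma~\ref{lem:large}, and apply Lemma~\ref{lem:construct} with $\theta'=\theta_3$ and $\theta''=\theta_4$. The resulting function $V$ is Lipschitz on annuli. Put $\chi(s)=\psi_2(\rho^{-1}(2s))$.

Let $x\ne0$ and $V(x)\ge\chi(\|\xi\|)$. Then $\|\xi\|\le\rho(\|x\|)/2<\rho(\|x\|)$. So the jump $x\mapsto g(x,\xi)$ is a $\rho$-path. By right-continuity of inputs, the same is true of every sufficiently short flow arc from $x$ with $u(0)=\xi$. Now \eqref{eq:DP} gives
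\[
\dot V_u(x)\le-\sigma V(x),\qquad V(g(x,\xi))\le e^{\sigma\theta_4}V(x).
\]
This is (ii), with $-d=\sigma\theta_4<\sigma\theta$.
\end{proof}

\begin{remark}
The equivalence of (i) and (ii) settles the question from \cite{DM13} within the scope of their theorems. Nonlinear rates may be easier to find, but they never give a better threshold for the dwell time than exponential ones. Without the Lipschitz property of $V$, this already follows from Lemma~\ref{lem:rescale} and does not require (L).
\end{remark}

\section{Relation to ISS under average dwell time}\label{sec:relation}

In this section $\sigma=1$ and $t_0=0$. We first show that neither property in Theorem~\ref{thm:main}(iii) can be omitted, and that uniform ISS over average dwell-time classes cannot replace them.

\begin{example}\label{ex:forward}
Consider the planar system
\[
\dot x_1=-x_1^3+u,\qquad\dot x_2=-x_2,\qquad g(x,u)=(x_1,\ x_1+x_2).
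\]
It is backward ISS at every $(\theta,\mu)$, and hence uniformly ISS over every class $\cS[\theta,\mu]$. Indeed, the impulses do not affect $x_1$, so $|x_1(t)|\le\beta_1(|x_1(0)|,t)+\gamma_1(\|u\|)$ for some $\beta_1\in\KL$ and $\gamma_1\in\Kinf$. With $n=N(t,0)$ we have
\[
x_2(t)=e^{-t}x_2(0)+\sum_{j\le n}e^{-(t-t_j)}x_1(t_j).
\]
Under \eqref{eq:back}, $t-t_j\ge(n-j+1)\theta-\mu$. Thus $\sum_je^{-(t-t_j)/2}$ is bounded by a constant depending only on $\theta$ and $\mu$. Since also
\[
e^{-(t-t_j)/2}\beta_1(r,t_j)\le\max\{e^{-t/4}\beta_1(r,0),\ \beta_1(r,t/2)\},
\]
the ISS estimate follows.

However, the system is not forward stable at any $(\theta,\mu)$. Take $u=0$ and $x_0=(b,0)$ with $b>0$, so that $x_1(t)=b(1+2b^2t)^{-1/2}$. Let the first $n$ impulses lie in $(n\theta,n\theta+1]$, and let the others come later. Then \eqref{eq:forw} holds at $t=n\theta+1$, whereas
\[
x_2(t)\ge\frac{nb}{e\sqrt{1+2b^2(n\theta+1)}}\to\infty\qquad(n\to\infty).
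\]
By Theorem~\ref{thm:main}, no ISS-Lyapunov function of type $1$ satisfies \eqref{eq:DM} for any $\theta$. In particular, this system has no exponential ISS-Lyapunov function with $c>0$.
\end{example}

\begin{example}\label{ex:backward}
For $0<\eps<1$, consider the linear system without inputs
\[
\dot x_1=-\eps x_1,\qquad\dot x_2=-x_2,\qquad g(x)=(x_1+x_2,\ e\,x_2).
\]
Its solutions are given by
\[
x_2(t)=e^{N(t,0)-t}x_2(0),\qquad x_1(t)=e^{-\eps t}x_1(0)+\sum_{t_j\le t}e^{-\eps(t-t_j)}e^{j-1-t_j}x_2(0).
\]
Let $\theta>1$. Under \eqref{eq:forw} we have $j\le(t_j+\mu)/\theta$, so $e^{j-t_j}$ decays exponentially in both $j$ and $t_j$. Hence $\|x(t)\|\le Ce^{-\lambda t}\|x_0\|$, where $C,\lambda>0$ depend only on $\eps,\theta,\mu$. The system is thus forward stable, and uniformly ISS over $\cS[\theta,\mu]$, for all $\theta>1$ and $\mu>0$.

Now take $x_0=(0,1)$, with $n$ impulses in $(0,1]$ and no others up to $t=1+n\theta$. Then \eqref{eq:back} holds, and $x_1(t)\ge e^{n-2-\eps(1+n\theta)}$. So backward ISS fails for $\theta<1/\eps$. By Theorem~\ref{thm:main}, condition \eqref{eq:DM} requires $\theta>1/\eps$, although every average dwell time greater than $1$ is stabilizing.
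\end{example}

The triangular structure of Example~\ref{ex:backward} is essential. The next proof uses a trace argument of a kind familiar from the theory of the joint spectral radius; see \cite{BeW92,CDHMS25} for related results on periodic products. We write $\varrho(M)$ for the spectral radius of a matrix $M$.

\begin{theorem}\label{thm:linear}
Let $X=\R^k$, $f(x,u)=Cu$ and $g(x,u)=Jx+Du$, with $C,D$ bounded linear maps. Suppose that $A$ is Hurwitz, that $\varrho(J)>1$, and that $A$ and $J$ have no common invariant subspace other than $\{0\}$ and $\R^k$. Then the statements of Theorem~\ref{thm:main} hold for $\sigma=1$ if and only if, for some $\vartheta<\theta$, the system is ISS for each periodic sequence with mean gap at least $\vartheta$.
\end{theorem}

\begin{proof}
Each such sequence belongs to $\cS[\vartheta,\mu]$ for some $\mu$, which proves necessity.

For sufficiency, note that a path $p$ with zero input acts on its initial state by a matrix $M(p)$, which is a product of factors $e^{At}$ and $J$. We claim that
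\begin{equation}\label{eq:rad}
E_\vartheta(p)\le0\quad\Rightarrow\quad\varrho(M(p))\le1 .
\end{equation}
If $p$ has no jumps, this holds because $A$ is Hurwitz. Otherwise insert a short flow arc before each jump and repeat the result periodically. The hypothesis applies to this sequence, and \eqref{eq:rad} follows by continuity of the spectral radius.

The matrices $M(p)$ span an algebra $\mathcal A$ with identity, and $\mathcal Av=\R^k$ for every $v\ne0$. Choose a basis $Q_i=M(p_i)$ of $\mathcal A$, and $E_0\ge0$ with $E_\vartheta(p_i)\le E_0$ for all $i$. There is $C_1$ such that
\begin{equation}\label{eq:trace}
\|P\|\,\|P'\|\le C_1\max_{i,j}|\operatorname{tr}(Q_iPQ_jP')|,\qquad P,P'\in\mathcal A .
\end{equation}
By homogeneity and compactness, it suffices to check that the maximum is positive for $P,P'\ne0$. Choose $v$ with $P'v\ne0$, then $Q\in\mathcal A$ with $PQP'v\ne0$, and then $Q'\in\mathcal A$ with $Q'PQP'v=v$. The matrix $Z=Q'PQP'$ is not nilpotent. So some power $Z^s=(Z^{s-1}Q')PQP'$ has nonzero trace, which proves \eqref{eq:trace}.

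Apply \eqref{eq:trace} to $P=M(p)$ and $P'=J^s$, where $s\ge0$ is an integer. If $E_\vartheta(p)+s\vartheta+2E_0\le0$, then \eqref{eq:rad} bounds all the traces by $k$ in absolute value, so $\|M(p)\|\le kC_1\varrho(J)^{-s}$. Appending a flow arc of duration $2E_0+1$ to $p$ multiplies $M(p)$ by a fixed invertible matrix. We conclude that
\[
\|M(p)\|\le C_2\,\varrho(J)^{E_\vartheta(p)/\vartheta}\qquad\text{whenever }E_\vartheta(p)\le1 .
\]

Fix $\vartheta'\in(\vartheta,\theta)$. By \eqref{eq:margin}, in which now $q>1$, there are $C_3,\lambda>0$ such that $\|M(p)\|\le C_3e^{-\lambda\ell(p)}$ whenever $E_{\vartheta'}(p)\le1$. This gives forward stability at $(\vartheta',1)$. Under the backward condition at $(\vartheta',1)$, the bound applies to every terminal subpath. With $n=N(t,0)$, variation of constants then yields
\[
\|x(t)\|\le C_3e^{-\lambda(t+n)}\|x_0\|+C_3\Big(\frac{\|C\|}{\lambda}+\frac{\|D\|}{1-e^{-\lambda}}\Big)\|u\| .
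\]
Thus statement (iv) of Theorem~\ref{thm:main} holds.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:concl}

We have determined the exact condition on the rates of an ISS-Lyapunov function which guarantees ISS at a given average dwell time. We have also characterized the systems to which the dwell-time theorems of \cite{DM13} apply: they are those which are both backward ISS and forward stable. This is more than ISS over all average dwell-time classes, except in special situations such as that of Theorem~\ref{thm:linear}.

Theorem~\ref{thm:main} has a margin on both sides of the equivalence, as condition \eqref{eq:DM} does. It identifies the best threshold which Lyapunov functions can certify, but it does not decide when a Lyapunov function attains this threshold. A description of the critical condition \eqref{eq:pointwise} in terms of trajectories remains open. It would also be of interest to extend the converse theorem to unbounded input operators, where (L) fails, and to systems with several jump maps.

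\end{document}
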